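\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\kl}{\operatorname{kl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Poisson concentration for component counts in random geometric graphs, uniformly in the intensity and the component size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ count the components of a prescribed type in a random geometric graph over a Poisson process on $\R^d$. We prove a Poisson-type bound for the upper tail of $F$ and a Gaussian bound for its lower tail. Both involve only $\E F$ and a constant depending on $d$, which is optimal up to a factor $4$. The intensity measure need only be locally finite and non-atomic, and the components may be of any size.

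The proof explores the graph component by component under an exponentially tilted measure. It applies to site percolation on any finite graph without large induced stars.
\end{abstract}

\section{Introduction}

The random geometric graph $G_\rho(\eta)$ has the points of a Poisson process $\eta$ on $\R^d$ as vertices, and joins two of them if they lie within distance $\rho$. Among its basic statistics are the numbers of components of a given size or shape, whose limit theory is developed in Penrose's book \cite{P}. This paper is about non-asymptotic bounds for their fluctuations.

The closest earlier result is due to Bachmann \cite[Theorem 1.1]{B} and rests on the logarithmic Sobolev method of Bachmann and Peccati \cite{BP}. Let $c_d$ be the largest number of points in the closed unit ball with mutual distances greater than $1$, and suppose that the intensity measure $\mu$ satisfies $\sigma=\sup_x\mu(B(x,\rho))<\infty$. For an almost surely finite count $F$ of components with at most $k$ vertices, Bachmann proved
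\begin{equation}\label{eq:old}
\P(F\ge \E F+r)\le e^{-r^2/(a_0(2\E F+r))},\qquad
\P(F\le \E F-r)\le e^{-r^2/(2\max(a_0,4c_d/3)\E F)},
\end{equation}
with $a_0=k(c_d^2\sigma+1)$. These bounds degenerate for dense graphs and for large components, and they do not cover the total number of components. The true decay of the upper tail is raised as a question in \cite[Section 3.2]{B}.

Later work gives sharper information in special settings. For densities on a compact domain in the mildly dense regime, Penrose and Yang \cite{PY} showed that the variance of the total number of components is asymptotic to its mean. Hirsch and Owada \cite{HO} proved a large deviation principle with Poisson rate function for the components of a fixed order $k$ in the dense regime on the torus. Their proof bounds exponential moments by colouring small cubes and applying H\"older's inequality, as in Janson's method \cite{J}. That device can also remove $\sigma$ from \eqref{eq:old}, but it needs of the order of $k^d$ colours, so its constants grow with $k$.

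Our main result removes the dependence on $\sigma$ and on $k$, and replaces the exponential upper tail by a Poisson tail. Put $h(u)=(1+u)\log(1+u)-u$.

\begin{thm}\label{thm:1}
Let $\eta$ be a Poisson process on $\R^d$ with locally finite, non-atomic intensity measure $\mu$, and let $\rho>0$. Let $F$ be the number of components of $G_\rho(\eta)$ of one of the following kinds:
\begin{enumerate}
\item[(i)] those with at most $k$ vertices;
\item[(ii)] those with exactly $k$ vertices;
\item[(iii)] those isomorphic to a given finite connected graph;
\item[(iv)] the finite ones whose vertex set lies in a given measurable class;
\item[(v)] all components.
\end{enumerate}
Suppose that $F$ is almost surely finite and not almost surely zero, and put $a=4c_d$. Then $m=\E F$ is finite, $\V F\le am$, and for all $r\ge0$,
\begin{align*}
\P(F\ge m+r)&\le\exp\Big(-\frac ma\,h\Big(\frac rm\Big)\Big)\le\exp\Big(-\frac{r^2}{a(2m+2r/3)}\Big),\\
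\P(F\le m-r)&\le\exp\Big(-\frac{r^2}{2am}\Big).
\end{align*}
If $a$ is replaced by a number smaller than $c_d$, then the variance bound and both tail bounds fail for some $\mu$ and $k$, already in case (i).
\end{thm}

In the plane, $a=20$. As an application, we weaken the hypothesis of the strong law for the dense regime in \cite{B}.

The proof uses one geometric fact: no location is adjacent to more than $c_d$ components. If each counted event depended on a fixed region and these regions had bounded overlap, the read-$k$ inequality of Gavinsky, Lovett, Saks and Srinivasan \cite{GLSS}, which comes from Shearer's entropy lemma, would give bounds of this kind. Here the regions are random and of unbounded size. We instead prove a differential inequality for $\log\E e^{\lambda F}$, in the spirit of Herbst's argument \cite{BLM}. Its error term comes from locations adjacent to two counted components. To control that term we explore a component twice, with and without knowledge of its neighbours. This idea goes back to Aizenman, Kesten and Newman \cite{AKN} and underlies Hutchcroft's two-ghost inequality \cite{H}. The random marking of components that we use with it is borrowed from the Edwards--Sokal coupling \cite{ES}.

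Section 2 fixes the framework. Section 3 states the concentration inequalities, discusses their optimality and derives strong laws. Section 4 contains the proofs.

\section{Framework}

As in \cite{B}, we allow general connection sets. Let $S=-S\subset\R^d$ be a bounded Borel set containing a ball around the origin. For a locally finite set $\xi\subset\R^d$, the graph $G_S(\xi)$ has vertex set $\xi$ and joins distinct $x,y$ when $x-y\in S$. Let $c_S<\infty$ be the largest number of points of $S$ no two of which differ by an element of $S$. For $S=B(0,\rho)$ we have $c_S=c_d$.

Throughout, $\eta$ is a Poisson process with locally finite, non-atomic intensity measure $\mu$. For a measurable class $A$ of finite subsets of $\R^d$, let $F_S^A(\eta)$ be the number of finite components of $G_S(\eta)$ with vertex set in $A$. A \emph{component count} is a random variable of this form, or the total number of components of $G_S(\eta)$.

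Most of the work takes place in a discrete model. Let $G$ be a finite graph with vertex set $V$, whose elements we call sites, and let $\Delta\ge1$ be an integer such that
\begin{equation}\label{eq:star}
\text{no site has more than $\Delta$ pairwise non-adjacent neighbours.}
\end{equation}
Every finite graph $G_S(\xi)$ satisfies \eqref{eq:star} with $\Delta=c_S$. Let $(\omega_v)_{v\in V}$ be independent $\{0,1\}$-valued variables with $\P(\omega_v=1)=p_v\in[0,1]$. A site is \emph{open} if $\omega_v=1$ and \emph{closed} otherwise. A \emph{cluster} is the vertex set of a component of the subgraph induced by the open sites. For a non-empty connected set $C\subset V$, let $\bar C$ consist of $C$ and its neighbours. The event that $C$ is a cluster is
\[
E_C=\{\omega=1\text{ on }C,\ \omega=0\text{ on }\bar C\setminus C\}.
\]
A \emph{cluster count} is a sum $F=\sum_{C\in\Ac}\ind_{E_C}$, where $\Ac$ is any family of non-empty connected sets.

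\section{Main results}

\subsection{Concentration inequalities}

For $a>0$ define
\[
\Lambda_a(\lambda)=\begin{cases}(e^{a\lambda}-1)/a,&\lambda\ge0,\\ \lambda+a\lambda^2/2,&-1/a\le\lambda<0.\end{cases}
\]

\begin{thm}\label{thm:disc}
Let $F$ be a cluster count on a finite graph satisfying \eqref{eq:star}, and let $a=4\Delta$. Then $\log\E e^{\lambda F}\le\Lambda_a(\lambda)\,\E F$ for all $\lambda\ge-1/a$.
\end{thm}

\begin{thm}\label{thm:pois}
Let $F$ be a component count of $G_S(\eta)$, and let $a=4c_S$. If $\E F=\infty$, then $F=\infty$ almost surely. Otherwise $\log\E e^{\lambda F}\le\Lambda_a(\lambda)\,\E F$ for all $\lambda\ge-1/a$.
\end{thm}

\begin{cor}\label{cor:tails}
In the setting of either theorem, suppose that $0<m=\E F<\infty$. Then the variance bound and the tail bounds of Theorem \ref{thm:1} hold with the corresponding value of $a$.
\end{cor}

\begin{rem}
Theorem \ref{thm:disc} also covers random graphs with independent edges and arbitrary edge probabilities. Use the vertices and edges of the underlying graph as sites, the vertices being open with probability one. Join each edge to its endpoints and to the edges that share an endpoint with it. Then \eqref{eq:star} holds with $\Delta=2$, so the number of components of any prescribed type satisfies Corollary \ref{cor:tails} with $a=8$.
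\end{rem}

\subsection{Optimality}

Let $\Pi_t$ denote a Poisson variable with mean $t$. For $\lambda\ge0$, the bound in Theorem \ref{thm:pois} is the logarithmic Laplace transform of $a\Pi_{\E F/a}$. The next result shows that variables of this shape do occur.

\begin{prop}\label{prop:opt}
Let $\rho,t>0$. There are counts $F_n$ of type (i) in Theorem \ref{thm:1}, with varying $k$ and varying finite intensity measures, such that $F_n\to c_d\Pi_t$ in distribution and $\E F_n\to c_dt$. Consequently, the variance bound and each of the tail bounds in Theorem \ref{thm:1} force $a\ge c_d$.
\end{prop}

Theorem \ref{thm:1} follows from Theorem \ref{thm:pois}, Corollary \ref{cor:tails} and Proposition \ref{prop:opt}. In particular, the upper tail decays at least like $\exp(-(1+o(1))a^{-1}r\log r)$ for every $\mu$, and the order $r\log r$ is the best one that holds uniformly in $\mu$ and $k$.

We do not determine the best constant in $[c_d,4c_d]$. For small components in sparse graphs, the constant $a_0$ in \eqref{eq:old} can be smaller than $4c_d$. In Theorem \ref{thm:disc}, the natural guess $a=\Delta$ is false. Take a cycle of length six, so that $\Delta=2$. Let three alternate sites be surely open, and close each of the others with probability $\varepsilon$. Count the clusters that contain at most two of the sure sites. Then $\E F=6\varepsilon^2-3\varepsilon^3$ and $\E F^2=12\varepsilon^2-3\varepsilon^3$, so $\V F>2\E F$ for $0<\varepsilon\le1/12$.

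\subsection{Strong laws of large numbers}

\begin{cor}\label{cor:slln}
For $t\in\N$, let $F_t$ be an integrable component count of $G_{\rho_tS}(\eta_t)$, where the radii $\rho_t>0$ and the Poisson processes $\eta_t$ are arbitrary. If $b_t/\log t\to\infty$ and $\E F_t/b_t\to\beta\in[0,\infty)$, then $F_t/b_t\to\beta$ almost surely, whatever the joint law of the $F_t$.
\end{cor}

For example, let $\eta_t$ have intensity $t\alpha(\|x\|+1)^{-\gamma}dx$ with $\gamma k>d$, and let $\rho_t\to0$ and $t\rho_t^d\to\infty$. Let $F_t$ count the components with vertex set in $\rho_tA$, where $A$ is a translation invariant class of $k$-point sets. By \cite[Theorem 3.12]{B}, $\E F_t/b_t$ has a finite limit for $b_t=t(t\rho_t^d)^{d/\gamma-1}$. Corollary \ref{cor:slln} gives the strong law whenever $b_t/\log t\to\infty$. The hypothesis in \cite[Theorem 3.13(ii)]{B} is the stronger condition $b_t/(t\rho_t^d\log t)\to\infty$.

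\section{Proofs}

\subsection{Analytic estimates}

Put $\chi(x)=x-1+e^{-x}$, and let
\[
\kl(q,p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}=\int_q^p\frac{t-q}{t(1-t)}\,dt
\]
be the relative entropy of two Bernoulli laws. We write $z_\pm=\max(\pm z,0)$.

\begin{lem}\label{lem:an}
\begin{enumerate}
\item[(i)] For $g>0$, the number $g\log g-g+1$ lies between $\min(1,g)(g-1-\log g)$ and $\max(1,g)(g-1-\log g)$.
\item[(ii)] For $0<p<q\le1$, we have $\kl(q,p)\ge(q-p)^2/(2q(1-p))$.
\item[(iii)] Let $0<q<p<1$ and $0\le\pi\le1-q$. Put $\bar q=q/(1-\pi)$, $\kappa=\kl(q,p)$ and $\kappa'=(1-\pi)\kl(\bar q,p)$. Then
\[
\pi\log\frac{1-q}{1-p}\le2\kappa+2\sqrt{\kappa\kappa'}.
\]
\item[(iv)] For $x>0$,
\[
\frac{2\chi(x)}x+\frac{\chi(x)}2+\frac x2\sqrt{\frac{\chi(x)}{x+27}}\le x.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $g\log g-g+1=\int_1^g\log t\,dt$ and $g-1-\log g=\int_1^g(1-1/t)\,dt$. The ratio of the integrands lies between $1$ and $t$, because $1-1/t\le\log t\le t-1$.

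(ii) Use $t(1-t)\le q(1-p)$ for $t\in[p,q]$ in the integral formula.

(iii) Put $\ell=\log\frac{1-q}{1-p}=\int_q^p\frac{dt}{1-t}$. The functions $t-q$ and $1/(1-t)$ are both increasing, so Chebyshev's integral inequality gives
\begin{equation}\label{eq:cheb}
\kappa\ge\frac1p\int_q^p\frac{t-q}{1-t}\,dt\ge\frac{(p-q)\ell}{2p}.
\end{equation}
Since $\pi p=(p-q)+(1-\pi)(\bar q-p)$, it remains to show that $(1-\pi)(\bar q-p)\ell/p\le2\sqrt{\kappa\kappa'}$ when $\bar q>p$. By (ii), $(1-\pi)^2(\bar q-p)^2\le2\kappa'q(1-p)$. Using $(1-p)\ell\le p-q$ and \eqref{eq:cheb}, we get
\[
\Big(\frac{(1-\pi)(\bar q-p)\ell}{p}\Big)^2\le2\kappa'\,\frac qp\,\frac{(p-q)\ell}{p}\le4\kappa\kappa'.
\]

(iv) Let $D=x^2+6x+12$. Then $e^x(x^2-6x+12)-D=\sum_{n\ge5}(n-3)(n-4)x^n/n!\ge0$, which gives $\chi(x)\le x^2(x+6)/D$. Hence
\[
x-\frac{2\chi(x)}x-\frac{\chi(x)}2\ge\frac{x^2(x+2)}{2D},\qquad
\frac x2\sqrt{\frac{\chi(x)}{x+27}}\le\frac{x^2}2\sqrt{\frac{x+6}{D(x+27)}}.
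\]
The claim follows from
\[
(x+6)D=x^3+12x^2+48x+72\le x^3+31x^2+112x+108=(x+2)^2(x+27).\qedhere
\]
\end{proof}

\subsection{Entropy inequalities for cluster counts}

In this subsection $F$ is a cluster count with $m=\E F>0$, and all $p_v$ lie in $(0,1)$. Let $\psi(\lambda)=\log\E e^{\lambda F}$. Fix $\lambda\ne0$ and put
\[
\theta=e^\lambda,\qquad\tau=1-\theta^{-1},\qquad\Q(\omega)=\frac{\theta^{F(\omega)}\P(\omega)}{\E\theta^F},
\]
\[
M=\E_\Q F=\psi'(\lambda),\qquad K=\E_\Q\log\frac{\Q}{\P}=\lambda M-\psi(\lambda).
\]

\begin{prop}\label{prop:key}
If $\lambda>0$, then
\begin{equation}\label{eq:keyplus}
\tau M\log\frac Mm\le2K+2(\Delta-1)\tau\Big(K+\sqrt{\chi(\lambda)KM}\Big).
\end{equation}
If $\lambda=-s<0$ and $T=-\tau=e^s-1$, then
\begin{equation}\label{eq:keyminus}
2K\le TM\log\frac mM+(\Delta-1)Te^{s\Delta}\Big(2e^sK+T\sqrt{2KM}\Big).
\end{equation}
\end{prop}

To prove this, identify $V$ with $\{1,\dots,n\}$ and reveal the sites one at a time in phases $u=1,\dots,n$. If $u$ has already been revealed, phase $u$ is empty. Otherwise we reveal $u$. Then, as long as some unrevealed site has a revealed open neighbour, we reveal the smallest such site. The \emph{record} at a given moment is the list of sites revealed so far, with their states. Let $u(v)$ be the phase in which $v$ is revealed, and let $\Hc_v$ be the $\sigma$-field generated by the record just before this happens. The construction has two properties.
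\begin{enumerate}
\item[(E1)] The atoms of $\Hc_v$ are subcubes of $\{0,1\}^V$ on which $\omega_v$ is unconstrained, and $u(v)$ is $\Hc_v$-measurable.
\item[(E2)] Phase $u$ reveals an open site if and only if $u=\min C$ for a cluster $C$. In that case it reveals all of $C$, together with the sites of $\bar C\setminus C$ not revealed earlier, and nothing else.
\end{enumerate}
Define
\[
f_u=\sum_{\substack{C\in\Ac\\\min C=u}}\ind_{E_C},\qquad
N_v=\sum_{\substack{C\in\Ac\\v\in\bar C}}\ind_{E_C},\qquad
L_v=\sum_{\substack{C\in\Ac,\ v\in\bar C\\\min C>u(v)}}\ind_{E_C}.
\]
Then $f_u\in\{0,1\}$ is known at the end of phase $u$, and $F=\sum_uf_u$. The variable $L_v$ counts the clusters in $\Ac$ that are adjacent to $v$ and are explored after $v$ is revealed. By (E2) and \eqref{eq:star},
\begin{equation}\label{eq:N}
N_v=f_{u(v)}+L_v\le\Delta,\qquad\text{and }L_v=0\text{ if }\omega_v=1.
\end{equation}
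Note also that $F-N_v$ does not depend on $\omega_v$. Finally, put
\[
q_v=\Q(\omega_v=1\mid\Hc_v),\qquad\kappa_v=\kl(q_v,p_v),\qquad\ell_v^0=\log\frac{1-q_v}{1-p_v},\qquad
\pi_v=\E_\Q[1-\theta^{-L_v}\mid\Hc_v].
\]
The chain rule for relative entropy gives $K=\sum_v\E_\Q\kappa_v$. Both $\pi_v$ and $\tau$ have the sign of $\lambda$, so $\tau\pi_v\ge0$.

\begin{lem}\label{lem:main}
We have
\begin{align*}
\tau M\log\frac Mm&\le2K+(\Delta-1)\sum_v\E_\Q\big[\tau\pi_v(\ell_v^0)_+\big]&&\text{if }\lambda>0,\\
\tau M\log\frac Mm&\ge2K-(\Delta-1)\sum_v\E_\Q\big[\tau\pi_v(\ell_v^0)_-\big]&&\text{if }\lambda<0.
\end{align*}
\end{lem}

\begin{proof}
Let $\ell_v=\log(q_v/p_v)$ if $\omega_v=1$, and $\ell_v=\ell_v^0$ if $\omega_v=0$. Write $\Q_v(\omega)$ for $q_v(\omega)$ if $\omega_v=1$, and for $1-q_v(\omega)$ otherwise. Then $\Q(\omega)=\prod_v\Q_v(\omega)$. For $C\in\Ac$ it follows that
\[
\E_\Q\Big[\ind_{E_C}\exp\Big(-\sum_{v\in\bar C}\ell_v\Big)\Big]=\P(E_C)\sum_{\omega\in E_C}\prod_{v\notin\bar C}\Q_v(\omega)=\P(E_C).
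\]
Indeed, the last sum is the total mass of a probability law. This law is obtained by running the exploration, giving the sites of $\bar C$ the states prescribed by $E_C$, and opening every other site $v$ with probability $q_v$. (This is the truncated factorisation for an intervention \cite{Pe}.) Sum over $C\in\Ac$, and apply Jensen's inequality to the probability measure $M^{-1}\ind_{E_C}(\omega)\Q(\omega)$ on pairs $(\omega,C)$. The result is
\begin{equation}\label{eq:jensen}
M\log\frac Mm\le\sum_v\E_\Q[N_v\ell_v].
\end{equation}

Next, put $W_v=\theta^{-N_v}$ and $y_v=\E_\Q[W_v\mid\Hc_v]$. The measure $W_v\Q$ is proportional to $\theta^{F-N_v}\P$. So, by (E1),
\begin{equation}\label{eq:untilt}
\E_\Q[W_v\omega_v\mid\Hc_v]=y_vp_v,\qquad\E_\Q[W_v(1-\omega_v)\mid\Hc_v]=y_v(1-p_v).
\end{equation}
Therefore
\[
\E_\Q[(1-W_v)\ell_v\mid\Hc_v]=\kappa_v+y_v\kl(p_v,q_v).
\]
Let $g$ take the values $q_v/p_v$ and $(1-q_v)/(1-p_v)$ with probabilities $p_v$ and $1-p_v$. Then $\kappa_v$ is the mean of $g\log g-g+1$, and $\kl(p_v,q_v)$ is the mean of $g-1-\log g$. If $\lambda>0$, then $W_v\le1$, and \eqref{eq:untilt} gives $y_v\le\min(1,g)$. If $\lambda<0$, then $W_v\ge1$ and $y_v\ge\max(1,g)$. By Lemma \ref{lem:an}(i),
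\begin{equation}\label{eq:2K}
\sum_v\E_\Q[(1-W_v)\ell_v]\ \begin{cases}\le2K,&\lambda>0,\\ \ge2K,&\lambda<0.\end{cases}
\end{equation}

Summing a geometric series gives
\[
\tau N_v=1-W_v+\varepsilon_v,\qquad\text{where }\varepsilon_v=\sum_{j=1}^{N_v-1}\tau(1-\theta^{-j}).
\]
For either sign of $\lambda$, the summands are non-negative and increase with $j$. By \eqref{eq:N},
\[
0\le\varepsilon_v\le(\Delta-1)\tau(1-\theta^{-L_v}).
\]
In particular $\varepsilon_v=0$ when $v$ is open, so $\varepsilon_v\ell_v=\varepsilon_v\ell_v^0$. Moreover $\E_\Q[\varepsilon_v\mid\Hc_v]\le(\Delta-1)\tau\pi_v$. Now multiply \eqref{eq:jensen} by $\tau$, which reverses the inequality if $\lambda<0$, and use \eqref{eq:2K}.
\end{proof}

The next two lemmas bound the error terms. Together with Lemma \ref{lem:main}, they prove Proposition \ref{prop:key}.

\begin{lem}\label{lem:plus}
If $\lambda>0$, then $\sum_v\E_\Q[\pi_v(\ell_v^0)_+]\le2K+2\sqrt{\chi(\lambda)KM}$.
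\end{lem}

\begin{proof}
Extend $\Q$ by marking each cluster in $\Ac$ independently with probability $\tau$. Let $\Mc_u$ be the set of marked clusters $C$ with $\min C>u$. Let $J_v$ be the indicator that $v\in\bar C$ for some $C\in\Mc_{u(v)}$. Then $\Q(J_v=1\mid\omega)=1-\theta^{-L_v}$, so $\pi_v=\Q(J_v=1\mid\Hc_v)$. Put
\[
q_v'=\Q(\omega_v=1\mid\Hc_v,\Mc_{u(v)}),\qquad\tilde\kappa_v=\E_\Q[(1-J_v)\kl(q_v',p_v)\mid\Hc_v].
\]
We claim that
\begin{equation}\label{eq:second}
\sum_v\E_\Q\tilde\kappa_v\le\chi(\lambda)M.
\end{equation}

Fix $u$ and a possible value $\Mc$ of $\Mc_u$. Since $1-\tau=\theta^{-1}$ and $\tau\theta=\theta-1$,
\[
\Q(\omega,\ \Mc_u=\Mc)=\frac{(\theta-1)^{|\Mc|}}{\E\theta^F}\,\P(\omega)\,\theta^{f_1(\omega)+\dots+f_u(\omega)}\prod_{C\in\Mc}\ind_{E_C}(\omega).
\]
Let $\Q'$ be the law of $\omega$ under $\Q$, given $\Mc_u=\Mc$ and the record before phase $u$. Let $\P'$ be $\P$ conditioned on the same record and on $\bigcap_{C\in\Mc}E_C$. Under $\P'$, the sites in the record and in $\bigcup_{C\in\Mc}\bar C$ have fixed states. All other sites are independent, with their original probabilities.

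The record determines $f_1,\dots,f_{u-1}$, so the last display shows that $\Q'=\theta^{f_u}\P'/Z$ for a constant $Z$. With $\beta=\Q'(f_u=1)$ we have $1/Z=\E_{\Q'}\theta^{-f_u}=1-\tau\beta$. Hence
\[
\E_{\Q'}\log\frac{\Q'}{\P'}=\lambda\beta+\log(1-\tau\beta)\le(\lambda-\tau)\beta=\chi(\lambda)\beta.
\]
Expand the left side by the chain rule along the exploration. All terms are non-negative, and a site $v$ with $u(v)=u$ and $J_v=0$ contributes $\kl(q_v',p_v)$. Averaging over the conditioning gives
\[
\E_\Q\sum_{v:\,u(v)=u}(1-J_v)\kl(q_v',p_v)\le\chi(\lambda)\,\E_\Q f_u.
\]
Summing over $u$ proves \eqref{eq:second}.

By \eqref{eq:N}, $v$ is closed whenever $J_v=1$. So $q_v=\E_\Q[(1-J_v)q_v'\mid\Hc_v]\le1-\pi_v$. Convexity of $\kl(\cdot,p_v)$ now gives $\tilde\kappa_v\ge(1-\pi_v)\kl(q_v/(1-\pi_v),p_v)$. Since $\ell_v^0\le0$ unless $q_v<p_v$, Lemma \ref{lem:an}(iii) yields
\[
\pi_v(\ell_v^0)_+\le2\kappa_v+2\sqrt{\kappa_v\tilde\kappa_v}.
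\]
Take expectations, sum over $v$, and use the Cauchy--Schwarz inequality and \eqref{eq:second}.
\end{proof}

\begin{lem}\label{lem:minus}
If $\lambda=-s<0$ and $T=e^s-1$, then $\sum_v\E_\Q[|\pi_v|(\ell_v^0)_-]\le e^{s\Delta}\big(2e^sK+T\sqrt{2KM}\big)$.
\end{lem}

\begin{proof}
Put
\[
d_v=\frac{\operatorname{Cov}_\Q(f_{u(v)},\omega_v\mid\Hc_v)^2}{q_v(1-q_v)}.
\]
During phase $u$, the conditional $\Q$-expectation of $f_u$ given the record is a martingale that ends at $f_u$. Its increment at a site $v$ has conditional variance $d_v$. So $\E_\Q\sum_{v:u(v)=u}d_v\le\E_\Q f_u^2=\E_\Q f_u$, and therefore
\begin{equation}\label{eq:d}
\sum_v\E_\Q d_v\le M.
\end{equation}

Fix $v$ and an atom of $\Hc_v$ on which $q_v>p_v$; on the other atoms $(\ell_v^0)_-=0$. We drop the index $v$, write $f=f_{u(v)}$, and take expectations under $\Q$ conditioned on this atom. By \eqref{eq:untilt}, $\E[W(\omega-p)]=0$. By \eqref{eq:N}, $W=(1+Tf)e^{sL}$, and $L=0$ when $\omega=1$. Hence
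\[
\E[(1+Tf)(\omega-p)]=p\,\E[(1+Tf)(e^{sL}-1)]\ge p|\pi|.
\]
The left side equals $(1+T\E f)(q-p)+T\operatorname{Cov}(f,\omega)$, so
\[
p|\pi|\le e^s(q-p)+T\sqrt{d\,q(1-q)}.
\]
Opening $v$ lowers $F$ by at most $\Delta$. Thus the odds ratio $R=\frac{q(1-p)}{p(1-q)}$ is at most $e^{s\Delta}$. Also $-\ell^0\le(q-p)/(1-q)$, and $(q-p)^2\le2\kappa q(1-p)$ by Lemma \ref{lem:an}(ii). Combining these estimates,
\begin{align*}
|\pi|(\ell^0)_-&\le\frac{e^s(q-p)^2+T(q-p)\sqrt{d\,q(1-q)}}{p(1-q)}\\
&\le2e^sR\kappa+TR\sqrt{2\kappa d}\,\sqrt{\frac{1-q}{1-p}}
\le e^{s\Delta}\big(2e^s\kappa+T\sqrt{2\kappa d}\big).
\end{align*}
Take expectations, sum over $v$, and use the Cauchy--Schwarz inequality and \eqref{eq:d}.
\end{proof}

\subsection{Proofs for the concentration inequalities}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Both sides are continuous in $(p_v)$, so we may assume that all $p_v\in(0,1)$. We may also assume $m=\E F>0$. Recall that $a=4\Delta$.

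\emph{Positive $\lambda$.} The function $\psi-m\Lambda_a$ vanishes at $0$. It tends to $-\infty$ at $+\infty$, because $F$ is bounded. Suppose that it is positive somewhere on $(0,\infty)$. Then it has a positive maximum at some $\lambda>0$. At this point, with $x=a\lambda$,
\[
M=me^x,\qquad K=\lambda M-\psi(\lambda)<\frac ma(xe^x-e^x+1)=\frac{M\chi(x)}a.
\]
Divide \eqref{eq:keyplus} by $\tau M$. Using $1/\tau\le1+1/\lambda$ and $\chi(\lambda)=\lambda-\tau\le\lambda^2/(1+\lambda)=x^2/(a(a+x))$, we obtain
\begin{align*}
x&<\frac{2\chi(x)}x+\frac{2\Delta\chi(x)}a+\frac{2(\Delta-1)x}a\sqrt{\frac{\chi(x)}{a+x}}\\
&=\frac{2\chi(x)}x+\frac{\chi(x)}2+\frac x2\cdot\frac{\Delta-1}\Delta\sqrt{\frac{\chi(x)}{4\Delta+x}}.
\end{align*}
Since $4\Delta^3-27(\Delta-1)^2=(\Delta-3)^2(4\Delta-3)\ge0$, we have $(\Delta-1)^2(x+27)\le\Delta^2(4\Delta+x)$. The last display therefore contradicts Lemma \ref{lem:an}(iv). So $\psi\le m\Lambda_a$ on $[0,\infty)$. Comparing second derivatives at $0$ gives $\V F\le am$.

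\emph{Negative $\lambda$.} Let $\varphi(s)=\psi(-s)+sm$. We must show that $\varphi(s)/s^2\le am/2$ on $(0,1/a]$. As $s\to0$, this ratio tends to $\V F/2\le am/2$. If the claim fails, the ratio attains its maximum at some $s\in(0,1/a]$, where its derivative is non-negative. At this point $s\varphi'(s)\ge2\varphi(s)>ams^2$. For $\lambda=-s$ we have $\varphi'(s)=m-M$ and $K=s\varphi'(s)-\varphi(s)$. Hence
\[
2K\ge s(m-M)>ams^2.
\]
Put $\zeta=1-M/m$, so that $as<\zeta<1$. Then
\[
M\log\frac mM=-m(1-\zeta)\log(1-\zeta)\le m\zeta\Big(1-\frac\zeta2\Big)\le\frac{2K}s\Big(1-\frac{as}2\Big),
\qquad
\sqrt{2KM}\le\frac{2K}{s\sqrt a}.
\]
Insert these bounds and $T\le se^s$ in \eqref{eq:keyminus}, and divide by $2Ke^s$. This gives
\[
1-s\le e^{-s}\le1-2\Delta s+(\Delta-1)\,s\,e^{s(\Delta+1)}(1+a^{-1/2}).
\]
Since $s\le1/(4\Delta)$, it follows that
\[
2\Delta-1\le(\Delta-1)\,e^{(\Delta+1)/(4\Delta)}\Big(1+\frac1{2\sqrt\Delta}\Big).
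\]
This is false for $\Delta=1$. It is also false for $\Delta\ge2$, because $e^{3/8}(1+8^{-1/2})<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pois}]
Fix $\lambda\ge-1/a$ and write $\Lambda=\Lambda_a(\lambda)$.

First let $\mu$ be finite and $F=F_S^A$, so that $m=\E F\le\mu(\R^d)$. Let $\eta_1,\eta_2,\dots$ be independent copies of $\eta$, and put $\xi_n=\eta_1\cup\dots\cup\eta_n$. By the marking theorem for Poisson processes, given $\xi_n$ each of its points belongs to $\eta_1$ independently with probability $1/n$. So, given $\xi_n$, the variable $F(\eta_1)$ is a cluster count on $G_S(\xi_n)$. Put $m_n=\E[F(\eta_1)\mid\xi_n]$. Theorem \ref{thm:disc} with $\Delta=c_S$ gives
\[
\E\exp\big(\lambda F(\eta_1)-\Lambda m_n\big)\le1.
\]
By symmetry, $m_n=\E[n^{-1}\sum_{i\le n}F(\eta_i)\mid\xi_n]$. The law of large numbers shows that $m_n\to m$ in $L^1$. Fatou's lemma, applied along an almost surely convergent subsequence, yields
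\begin{equation}\label{eq:fin}
\E e^{\lambda F}\le e^{\Lambda\,\E F}.
\end{equation}

Now let $\mu$ be locally finite. If $F=F_S^A$, let $F_R$ be the number of counted components contained in $B(0,R)$. This is a count of the same form for the restriction of $\eta$ to a larger ball, because $S$ is bounded. So $F_R$ satisfies \eqref{eq:fin}.

If $F$ is the total number of components, let $F_R$ be the number of components that meet $B(0,R)$. Let $F_{R,R'}$ be the corresponding number for $G_S(\eta\cap B(0,R'))$, which satisfies \eqref{eq:fin}. Almost surely $F_{R,R'}=F_R$ for all large $R'$. Moreover $F_{R,R'}\le\eta(B(0,R))$, and this bound has all exponential moments. By dominated convergence, $F_R$ satisfies \eqref{eq:fin} in this case too.

In both cases $F_R\uparrow F$ and $\E F_R\uparrow\E F$ as $R\to\infty$. If $\E F<\infty$, then \eqref{eq:fin} passes to the limit, by monotone convergence for $\lambda\ge0$ and by bounded convergence for $\lambda<0$. If $\E F=\infty$, the choice $\lambda=-1/a$ gives $\E e^{-F/a}\le e^{-\E F_R/(2a)}\to0$, so $F=\infty$ almost surely.
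\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tails}]
The variance bound follows by expanding at $\lambda=0$. For the upper tail, apply Markov's inequality with $\lambda=a^{-1}\log(1+r/m)$, and recall that $h(u)\ge u^2/(2+2u/3)$. For the lower tail with $r\le m$, take $\lambda=-r/(am)$. For $r>m$ the lower tail event is empty.
\end{proof}

\subsection{Proofs for the optimality and the strong laws}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Write $c=c_d\ge2$. Choose $c$ points of $B(0,\rho)$ with mutual distances greater than $\rho$. After a slight contraction, they lie in the interior of the ball and still have this property. Place small disjoint balls $B_1,\dots,B_c$ around them and $B_0$ around the origin. If the radii are small enough, a point of $B_i$ and a different point of $B_j$ are adjacent exactly when $i=j$ or $ij=0$.

Let $\mu$ be uniform on each ball, with mass $w$ on $B_0$ and mass $3k/4$ on each of the others. Let $F\le c$ be the number of components with at most $k$ vertices. With probability tending to one as $k\to\infty$, each of $B_1,\dots,B_c$ contains between $1$ and $k$ points, and together they contain more than $k$ points. On this event $F=c\,\ind\{\eta(B_0)=0\}$.

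Now take $n>t$ distant translates of this configuration, with $e^{-w}=t/n$. As $k\to\infty$, the count converges in distribution and in mean to $c$ times a binomial variable with parameters $n$ and $t/n$. Letting $k$ grow fast enough with $n$ gives the sequence $F_n$.

Suppose that one of the bounds holds with a constant $a$ for all counts of type (i). The variance bound and Fatou's lemma give $c^2t\le act$, so $a\ge c$. For $u\in(0,1)$, the two tail bounds pass to the limit as
\[
\P(\Pi_t>(1+u)t)\le e^{-cth(u)/a}\qquad\text{and}\qquad\P(\Pi_t<(1-u)t)\le e^{-ctu^2/(2a)}.
\]
By Cram\'er's theorem, the left sides equal $e^{-th(u)+o(t)}$ and $e^{-th(-u)+o(t)}$ as $t\to\infty$. The first inequality thus gives $a\ge c$. So does the second, since $h(-u)\sim u^2/2$ as $u\to0$. In the same way, the Bernstein form of the upper tail bound gives $a\ge c$ as $u\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slln}]
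We have $c_{\rho_tS}=c_S$ for all $t$. Put $a=4c_S$. By Corollary \ref{cor:tails}, for $\varepsilon>0$,
\[
\P(|F_t-\E F_t|\ge\varepsilon b_t)\le2\exp\Big(-\frac{\varepsilon^2b_t}{2a(\E F_t/b_t+\varepsilon/3)}\Big).
\]
The right side is summable in $t$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\end{document}
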